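\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dn}{{\downarrow}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\amb}{amb}

\begin{document}
\title{Fully-abstract domains for fair testing in $\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct a denotational semantics for the lazy $\lambda$-calculus with parallel composition and countable choice, untyped or recursively typed. It has three features. First, it is fully abstract for fair testing and for weak barbed congruence, where earlier models of such calculi capture may or must testing. Second, it involves no quotient by tests: two terms are equivalent exactly when they denote the same function. Third, it interprets recursion by an explicit fixed point, although no fully-abstract model can use least ones. A variant of the construction gives a well-pointed, fully-abstract model of fair testing for McCarthy's amb with countably many branches. At finite types, both models are finite and finite tests suffice.
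\end{abstract}

\section{Introduction}

Fair testing~\cite{NC,BRV} asks that a system, whatever it has done so far, remain able to succeed. Eberhart, Hirschowitz and Seiller~\cite{EHS,EHS17} gave a game model of the $\pi$-calculus for this equivalence, and named functional calculi as the eventual target of their programme. In those calculi the same observation is known as \emph{should-convergence}, and it has been studied by operational means~\cite{CHS,SS08,SS14}. This paper gives it a denotational theory, with three main features.

\paragraph{{\bf Fair testing at higher types}}
Our calculus is the lazy $\lambda$-calculus with convergence testing, parallel composition~\cite{AO,Boudol}, and internal choice. Choice may be countable, which plays the role of the infinite terms of~\cite{EHS}. A program passes when each of its reducts can still reach a value. We obtain what is, to our knowledge, the first fully-abstract domain model for this observation in an untyped or recursively typed functional calculus (Theorem~\ref{thm:main}). The same model characterises weak barbed congruence~\cite{MS}.

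\paragraph{{\bf Equality vs.\ quotient}}
Full abstraction in~\cite{EHS,EHS17} is intensional: testing is transported to strategies, and two strategies are identified when they pass the same tests. Here the testing preorder is the pointwise order on functions.

The construction rests on the shape of a failure, which is a finite run ending in a state with no future success. The run inspects finitely much of each argument. The absence of success, on the other hand, depends on the entire may-behaviour of the arguments. Our tokens are therefore finite trees, labelled by possibly infinite elements of the may-testing model.

\paragraph{{\bf Recursion $=$ greatest over least}}
The loop $\mu x.(\checkmark\oplus x)$ passes, while all of its finite approximants fail. No change of order makes recursion a least fixed point (Example~\ref{ex:nolfp}). We first compute the least fixed point for may testing, and then take the greatest fixed point lying over it.

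\paragraph{{\bf Races}}
McCarthy's amb~\cite{McCarthy} runs several programs and returns any value that one of them reaches. When all divergences are observed, it has no least-fixed-point semantics~\cite{LLP}, and Levy showed that it has neither a context lemma nor a well-pointed model~\cite{Levy}. Under fair testing we obtain both, and the model is fully abstract when amb may have countably many branches (Theorem~\ref{thm:amb}).

\paragraph{{\bf Related work}}
For first-order processes, Rensink and Vogler~\cite{RV} characterise fair testing by tree failures, which pair a finite trace with a possibly infinite set of refused continuations. Our tokens are a higher-order relative of these. For functional calculi, fully-abstract models are known for may testing~\cite{AO,Boudol} and must testing~\cite{DLP,Laird}, and Tsukada and Ong~\cite{TO} give an intensional sheaf model of nondeterminism. Our first layer is the model of~\cite{AO}, and the route to full abstraction through definability is Plotkin's~\cite{Plotkin}.

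The closest construction is that of Salvati and Walukiewicz~\cite{SW}, who build finite, stratified models of the simply typed $\lambda Y$-calculus recognising weak monadic second-order properties. Our fixed-point formula is theirs for two strata, and at finite types our models are of the same kind. What we add is the treatment of infinite types, and full abstraction. Fixed points computed in successive stages also occur in~\cite{Broy,Roscoe,ADZ}.

The fair reading of amb is studied in~\cite{CHS}. Sabel and Schmidt-Schau{\ss} prove a context lemma for it under call-by-need~\cite{SS08} and develop applicative simulations under call-by-value~\cite{SS14}.

\paragraph{{\bf Plan}}
Sect.~\ref{sec:model} constructs the model. Sect.~\ref{sec:back} proves adequacy and definability, and derives the main results. Sect.~\ref{sec:amb} treats amb.

\paragraph{{\bf Perspectives}}
Our calculi are call-by-name and have no channels; adding sharing or communication is the natural next step. At infinite types, completeness uses infinitary tests. For finite tests at those types we prove soundness and a context lemma, but do not claim full abstraction. For amb, the infinitary tests moreover let infinitely many branches move at once, and we have no explicit fully-abstract model without this.

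\paragraph{{\bf Notation}}
Types are regular trees over $A::=o\mid A\to B$. We fix a non-empty set of types which contains $A\to B$ iff it contains $A$ and $B$. The singleton $\{U\}$ with $U=U\to U$ gives the untyped calculus. Other choices are the finite types, and all types. Terms are the well-founded trees
\[
M,N::=x\mid\checkmark\mid\lambda x.M\mid MN\mid\mu x.M\mid M;N\mid M\parallel N\mid\textstyle\bigoplus_{i\in I}M_i ,
\]
typed in finite contexts, with $I$ non-empty and countable. Here $\checkmark$ has type $o$, and $M;N$ has the type of $N$, whatever that of $M$. The operands of $\parallel$ and $\bigoplus$ have the type of the result. A term is \emph{finite} when all its index sets are. We put $\Omega=\mu x.x$, and let $W$ be $\checkmark$ at type $o$ and $\lambda x.\Omega$ at other types. Sequencing associates to the right, and $M\oplus\bigoplus_{i\in\emptyset}M_i$ means $M$.

Values and evaluation contexts are
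\[
V::=\checkmark\mid\lambda x.M\mid V\parallel M\mid M\parallel V,\qquad
E::=[\,]\mid EN\mid E;N\mid E\parallel M\mid M\parallel E .
\]
Reduction is the closure under evaluation contexts of
\begin{gather*}
(\lambda x.M)N\to M[N/x],\qquad \mu x.M\to M[\mu x.M/x],\qquad V;N\to N,\\
(M\parallel N)L\to ML\parallel NL,\qquad \textstyle\bigoplus_i M_i\to M_j .
\end{gather*}
Note that values reduce only to values.

A closed term \emph{converges} if it reduces to some value, and is \emph{dead} otherwise. It \emph{fails} if it reduces to some dead term (possibly itself), and \emph{passes} otherwise. Its \emph{status} $\st M$ is $0$ if it is dead, $1$ if it passes, and $\half$ in the remaining case. We write $M\lesssim N$ when, for every closing context $C$, if $C[M]$ passes then so does $C[N]$. The induced equivalence $\simeq$ is \emph{fair testing equivalence}.

Finally, $\eps$ is the empty sequence and $\dn$ denotes downward closure.

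\section{Queries and probes}\label{sec:model}

In this section we recall the may-testing model, build a second layer recording failures, and interpret terms.

\subsection{Queries}

A \emph{query} of type $A=A_1\to\dots\to A_n\to B$, for any $n\ge0$, is inductively a sequence $a_1\cdots a_n$, where $a_i$ is a finite set of queries of type $A_i$. It reads `converges on arguments satisfying $a_1,\dots,a_n$'. Each type has countably many queries. Put
\[
a'_1\cdots a'_m\preceq a_1\cdots a_n\quad\text{iff}\quad m\le n\text{ and }a_i\subseteq\dn a'_i\text{ for all }i\le m .
\]
This is a recursion on total size, and induction on size shows that $\preceq$ is a preorder. Let $D_A$ be the complete lattice of down-closed sets of queries of type $A$. For $d\in D_{A\to B}$, $e\in D_A$, and Scott-continuous $g\colon D_A\to D_B$, put
\[
d\cdot e=\{q\mid aq\in d\text{ for some finite }a\subseteq e\},\qquad
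\Lambda g=\{\eps\}\cup\{aq\mid q\in g(\dn a)\}.
\]
Application is continuous, preserves all unions in $d$, and satisfies $(\Lambda g)\cdot e=g(e)$. Moreover $q\in d\cdot\dn a$ iff $aq\in d$. Hence $\Lambda(d\cdot{-})=d$ for $d\neq\emptyset$, and
\begin{equation}\label{eq:query}
a_1\cdots a_n\in d\quad\text{iff}\quad d\cdot\dn a_1\cdots\dn a_n\neq\emptyset .
\end{equation}

\subsection{From queries to probes}

\begin{definition}
\emph{Probes} and \emph{stacks} are defined by mutual induction. A probe of type $A$ is a pair $k=(d,b)$, where $d\in D_A$ and $b$ is a finite set of stacks of type $A$; we put $|k|=d$. A stack of type $A=A_1\to\dots\to A_n\to B$ is a sequence $\pi=k_1\cdots k_n$ of probes of types $A_1,\dots,A_n$.
\end{definition}
We write $\Pi$ for the set of all stacks of the type at hand, $d\cdot\pi$ for $d\cdot|k_1|\cdots|k_n|$, and
\[
Z(d)=\{\pi\mid d\cdot\pi=\emptyset\}.
\]
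A program with may-behaviour $d$ necessarily fails on the stacks in $Z(d)$. The probe $(d,b)$ stands for the best such program that also fails on $b$. Accordingly, we define by recursion on total size:
\begin{itemize}
\item $\pi\le\rho$ iff $\pi$ is at least as long as $\rho$, and $\pi_i\le\rho_i$ at each position $i$ of $\rho$;
\item $(d,b)\le(d',b')$ iff $d\subseteq d'$ and $b'\subseteq Z(d)\cup\dn b$.
\end{itemize}

\begin{lemma}\label{lem:order}
$Z(d)$ is down-closed and antitone in $d$, and both relations are preorders.
\end{lemma}
\begin{proof}
The first claim holds because application is monotone and $\emptyset\cdot e=\emptyset$. Reflexivity and transitivity follow by induction on total size. The only non-immediate case is $(d,b)\le(d',b')\le(d'',b'')$. A stack of $b''$ either lies in $Z(d')\subseteq Z(d)$, or is below some $\rho'\in b'$. In the latter case $\rho'$ lies in $Z(d)$, which is down-closed, or in $\dn b$, where the induction hypothesis applies.\qed
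\end{proof}

\begin{definition}
An \emph{element} $x\in X_A$ is a pair $(|x|,F(x))$ of a \emph{may part} $|x|\in D_A$ and a down-closed set of stacks $F(x)\supseteq Z(|x|)$. We put $x\le y$ iff $|x|\subseteq|y|$ and $F(x)\supseteq F(y)$. The \emph{status} $\st x$ is $0$ if $|x|=\emptyset$, $1$ if $\eps\notin F(x)$, and $\half$ otherwise.
\end{definition}

\begin{example}
The only query and the only stack of type $o$ are empty. So status identifies $X_o$ with the chain $0<\half<1$.
\end{example}

We view a probe $(d,b)$ as the element $(d,Z(d)\cup\dn b)$. Then
\begin{equation}\label{eq:below}
x\le(d,b)\quad\text{iff}\quad|x|\subseteq d\text{ and }b\subseteq F(x),
\end{equation}
so the two orders on probes agree. The element $\hat d=(d,Z(d))$ is the greatest one whose may part is contained in $d$.

The \emph{approximants} of $x$ are the probes in
\[
K(x)=\{(|x|,b)\mid b\subseteq F(x)\text{ finite}\}.
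\]
They lie above $x$, any finitely many of them have a lower bound in $K(x)$, and $F(x)=\bigcup_{k\in K(x)}F(k)$. By~\eqref{eq:below}, every probe above $x$ is above an approximant of $x$.

\subsection{From probes to functions}

\begin{definition}
A map $f\colon X_{A_1}\times\dots\times X_{A_n}\to X_B$ is \emph{fair} when
\begin{enumerate}
\item[(i)] it is monotone;
\item[(ii)] $|f(\vec x)|=|f|(|\vec x|)$ for some Scott-continuous map $|f|$;
\item[(iii)] every $\pi\in F(f(\vec x))$ lies in $F(f(\vec k))$ for some approximants $k_i\in K(x_i)$.
\end{enumerate}
\end{definition}
For elements of suitable types and unary fair $f$, define
\begin{align*}
x\cdot y&=\big(|x|\cdot|y|,\ \{\pi\mid k\pi\in F(x)\text{ for some }k\in K(y)\}\big),\\
\Lambda f&=\big(\Lambda|f|,\ \{k\pi\mid\pi\in F(f(k))\}\big),\\
x\parallel y&=\big(|x|\cup|y|,\ F(x)\cap F(y)\big),\\
\textstyle\bigoplus_i x_i&=\textstyle\big(\bigcup_i|x_i|,\ \bigcup_iF(x_i)\big).
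\end{align*}
Let $x;y$ be $(\emptyset,\Pi)$, $(|y|,\Pi)$, or $y$, according to whether $\st x$ is $0$, $\half$, or $1$.

\begin{lemma}\label{lem:fair}
These formulas define elements. Projections, constants, application, sequencing and $\parallel$ are fair. Fair maps are closed under composition, pointwise sums, and abstraction of one argument. Furthermore,
\[
(\Lambda f)\cdot y=f(y)\qquad\text{and}\qquad(x\parallel y)\cdot z=(x\cdot z)\parallel(y\cdot z).
\]
\end{lemma}
\begin{proof}
The sets of stacks are down-closed; for $\Lambda f$ this uses (i). They contain the required set $Z$: for application take $k=(|y|,\emptyset)$, for abstraction use (ii), and for $\parallel$ and $\bigoplus$ use that $Z$ is antitone.

In the definition of $x\cdot y$, we may let $k$ range over all probes above $y$, since $F(x)$ is down-closed. Application is thus monotone, and for any probe $k$,
\begin{equation}\label{eq:app}
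\pi\in F(x\cdot k)\quad\text{iff}\quad k\pi\in F(x).
\end{equation}
The other instances of (i) and (ii) are immediate. For application, (iii) is witnessed by $(|x|,\{k\pi\})$ and $k$. For projections, sequencing and $\parallel$, it is witnessed by approximants retaining at most the stack $\pi$ or $\eps$. For constants and sums it is clear.

For composition, let $\pi\in F(g(f_1(\vec x),\dots,f_m(\vec x)))$. Choose approximants $l_j=(|f_j(\vec x)|,b_j)$ of $f_j(\vec x)$ with $\pi\in F(g(\vec l))$. Apply (iii) to each of the finitely many stacks in the $b_j$, and take lower bounds. This gives approximants $\vec k$ of $\vec x$ with $b_j\subseteq F(f_j(\vec k))$ for all $j$. By (ii) and~\eqref{eq:below} we have $f_j(\vec k)\le l_j$, and monotonicity of $g$ concludes.

In particular, fixing some arguments of a fair map leaves a fair map. So $\vec z\mapsto\Lambda(f(\vec z,-))$ is defined, and (iii) for it at $k\pi$ is (iii) for $f(-,k)$ at $\pi$.

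The first equation follows from (i)--(iii). For the second, if $k\pi\in F(x)$ and $k'\pi\in F(y)$ with $k,k'\in K(z)$, then a lower bound of $k$ and $k'$ in $K(z)$ serves for both.\qed
\end{proof}

\begin{remark}\label{rem:ext}
By~\eqref{eq:app}, $\Lambda(x\cdot{-})=x$ whenever $\st x=1$. The elements of status $1$ in $X_{A\to B}$ are therefore exactly the fair maps $X_A\to X_B$, ordered pointwise.
\end{remark}

\subsection{Fixed points and interpretation}

Let $f\colon X_A\to X_A$ be fair, and let $d$ be the least fixed point of $|f|$. Put
\[
\fix f=\textstyle\bigoplus_{n\ge0}f^n(\hat d).
\]

\begin{lemma}\label{lem:fix}
The element $\fix f$ is a fixed point of $f$, and is the greatest $y\le\hat d$ such that $y\le f(y)$. It is monotone in $f$. If $f(\vec z,x)$ is fair, then so is $\vec z\mapsto\fix f(\vec z,-)$.
\end{lemma}
\begin{proof}
All $x_n=f^n(\hat d)$ have may part $d$. Hence $x_1\le x_0$, the sequence decreases, and $\fix f$ is its infimum. By monotonicity $f(\fix f)\le\fix f$. Conversely, each approximant of $\fix f$ is above some $x_n$, so (iii) gives $F(f(\fix f))\subseteq\bigcup_nF(x_{n+1})$.

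If $y\le\hat d$ and $y\le f(y)$, then $y\le x_n$ for all $n$, by induction. Induction also shows that each $x_n$ is monotone in $f$. With parameters, $d$ depends continuously on $|\vec z|$, so $x_0$ is a fair function of $\vec z$. By Lemma~\ref{lem:fair}, so are all $x_n$ and their sum.\qed
\end{proof}

A term $x_1:A_1,\dots,x_n:A_n\vdash M:B$ now denotes a fair map $\sem M\colon\prod_iX_{A_i}\to X_B$, by structural recursion. Variables are projections, $\checkmark$ is $(\{\eps\},\emptyset)$, $\lambda$ is $\Lambda$, $\mu$ is $\fix$, and each remaining construct is the operation of the same name. By induction on terms, substitution is interpreted by composition. For closed $M$ we write $|M|$ and $F(M)$ for the components of $\sem M$.

\begin{example}\label{ex:bang}
We have $\sem\Omega=(\emptyset,\Pi)$. Let $z$ be fresh for $M$, and suppose that $M$ denotes $x$, with $|x|=d$. Since $x\oplus\hat d=x=x\oplus x$, the loop $\mu z.(M\oplus z)$ denotes $x$. Since $x\parallel\hat d=\hat d$, the \emph{replication} ${!M}=\mu z.(M\parallel z)$ denotes $\hat d$.
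\end{example}

\begin{example}\label{ex:nolfp}
On $X_o$ we have $\fix(\mathit{id})=0$ and $\fix(1\oplus{-})=1$, and $\half$ is another fixed point of $1\oplus{-}$. Suppose some partial order $\sqsubseteq$ made $1\oplus{-}$ monotone and these two fixed points least. Then $0\sqsubseteq1$, whence $\half=1\oplus0\sqsubseteq1\oplus1=1$. But also $1\sqsubseteq\half$, a contradiction. By Theorem~\ref{thm:main}, the equations used here hold in any fully-abstract model.
\end{example}

\section{Back to the calculus}\label{sec:back}

\subsection{Adequacy}

\begin{lemma}\label{lem:red}
If $M\to N$ with $M$ closed, then $|N|\subseteq|M|$ and $F(N)\subseteq F(M)$.
\end{lemma}
\begin{proof}
Values denote elements of status $1$. Together with Lemmas~\ref{lem:fair} and~\ref{lem:fix}, this shows that the first four rules preserve denotations. The claim is clear for the fifth. The pair of inclusions is preserved by ${-}\cdot y$, by ${-};y$, and by $\parallel$ on either side.\qed
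\end{proof}

\begin{lemma}\label{lem:may}
A closed term $M$ converges iff $|M|\neq\emptyset$.
\end{lemma}
\begin{proof}
One direction follows from Lemma~\ref{lem:red}. The other is the usual computability argument. For closed $N$, let $N\rhd a_1\cdots a_n$ mean that $NL_1\cdots L_m$ converges for all $m\le n$ and all closed $L_i\rhd a_i$. Here $L\rhd a$ means that $L\rhd q$ for all $q\in a$. By induction on total size, $N\rhd q$ and $q'\preceq q$ imply $N\rhd q'$.

We show by induction on $M$ that $\vec N\rhd\vec d$ implies $M[\vec N]\rhd|\sem M|(\vec d)$. Since the right-hand side is closed under prefixes, it suffices to consider $m=n$. Variables, $\checkmark$ and applications are immediate. An abstraction is a value, which handles the query $\eps$; for a query $aq$, use $L_1\rhd\dn a$ and one $\beta$-step. For $\mu$, use induction on the Kleene iterates and one unfolding. For $M_1;M_2$, the may part is empty unless that of $M_1$ contains $\eps$, in which case $M_1[\vec N]$ converges and the term reduces to $M_2[\vec N]$. For a sum, choose the summand providing the query. For $\parallel$, distribute the arguments and reduce the side providing it.\qed
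\end{proof}

Consequently, if $M$ and $N$ are dead then so are $ML$, $M;L$ and $M\parallel N$. In particular, if $M$ fails then so do $ML$ and $M;L$.

We now relate closed terms to probes and stacks, by induction on size:
\begin{itemize}
\item $N\Vdash(d,b)$ iff $|N|\subseteq d$ and $N\dashv\rho$ for all $\rho\in b$;
\item $N\dashv k_1\cdots k_n$ iff $NL_1\cdots L_n$ fails for all closed $L_i\Vdash k_i$.
\end{itemize}

\begin{lemma}\label{lem:real}
(a) If $|N|\subseteq d$ and $\pi\in Z(d)$, then $N\dashv\pi$.
(b) If $N\dashv\rho$ and $\pi\le\rho$, then $N\dashv\pi$.
(c) If $N\Vdash k$ and $k\le k'$, then $N\Vdash k'$.
\end{lemma}
\begin{proof}
For (a), if $\vec L\Vdash\pi$ componentwise, then $|N\vec L|\subseteq d\cdot\pi=\emptyset$, so $N\vec L$ is dead. We prove (b) and (c) together, by induction on total size. For (b), let $\vec L\Vdash\pi$. By (c), a prefix of $\vec L$ is related to $\rho$. So $N$ fails on that prefix, hence on $\vec L$. For (c), write $k=(d,b)$. Each stack listed in $k'$ lies in $Z(d)$ or in $\dn b$, and (a) or (b) applies.\qed
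\end{proof}

For an element $x$, let $N\Vdash x$ mean that $|N|\subseteq|x|$ and $N\dashv\pi$ for all $\pi\in F(x)$. By Lemma~\ref{lem:real}, this agrees with the previous definition on probes. It implies $N\Vdash k$ for all $k\in K(x)$.

\begin{lemma}\label{lem:fund}
If $\vec N\Vdash\vec x$, then $M[\vec N]\Vdash\sem M(\vec x)$.
\end{lemma}
\begin{proof}
The condition on may parts holds because $|\sem M|$ is monotone. For the rest we use induction on $M$, writing $P'$ for $P[\vec N]$ and $F_P$ for $F(\sem P(\vec x))$. Given $\pi\in F_M$ and $\vec L\Vdash\pi$, we must show that $M'\vec L$ fails. For variables this is the hypothesis, and for $\checkmark$ there is no such $\pi$.
\begin{itemize}
\item $M=PQ$. We have $k\pi\in F_P$ for an approximant $k$ of $\sem Q(\vec x)$. By induction $Q'\Vdash k$ and $P'\dashv k\pi$, so $P'Q'\vec L$ fails.
\item $M=\lambda y.P$. Then $\pi=k\rho$ with $\rho\in F(\sem P(\vec x,k))$. As $L_1\Vdash k$, induction gives $P'[L_1/y]\dashv\rho$. One $\beta$-step concludes.
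\item $M=P;Q$. If $P'$ fails, so does $M'\vec L$. Otherwise $\eps\notin F_P$ by induction, so $\pi\in F_Q$. Moreover $P'$ converges, so $M'\vec L\to^*Q'\vec L$, which fails.
\item $M=P\parallel Q$. Then $M'\vec L\to^*P'\vec L\parallel Q'\vec L$, and both sides reduce to dead terms.
\item $M=\bigoplus_iP_i$. Reduce to a summand with $\pi\in F_{P_j}$.
\item $M=\mu y.P$. Let $y_n$ be the iterates defining $\sem M(\vec x)$. We have $M'\Vdash y_0$ by Lemma~\ref{lem:real}(a). If $M'\Vdash y_n$, then $P'[M'/y]\Vdash y_{n+1}$ by the hypothesis on $P$, and so $M'\Vdash y_{n+1}$ by one unfolding. Finally, $\pi$ lies in some $F(y_n)$.\qed
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:adequacy}
For every closed term $M$, $\st M=\st\sem M$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:may} handles status $0$. If $M$ reduces to a dead $N$, then $\eps\in Z(|N|)\subseteq F(N)\subseteq F(M)$. Conversely, if $\eps\in F(M)$, then $M$ fails by Lemma~\ref{lem:fund}.\qed
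\end{proof}

\subsection{Definability}

All the tests constructed below have one fixed, arbitrary type. We start with the first layer. By induction on $q$, we define finite terms $M_q$ and $t_q(x)$, where $M_a=\Omega\oplus\bigoplus_{r\in a}M_r$:
\begin{gather*}
t_{a_1\cdots a_n}(x)=(xM_{a_1}\cdots M_{a_n});W,\\
M_\eps=W,\qquad M_{\{r_1,\dots,r_j\}q}=\lambda x.\,t_{r_1}(x);\dots;t_{r_j}(x);M_q .
\end{gather*}
By the same induction and~\eqref{eq:query}, $|M_q|=\dn q$, and $t_q(x)$ has non-zero status iff $q\in|x|$. Here and below we use the same letter for a variable and its value. For $d\in D_A$, put
\[
B_d={!}\big(\Omega\oplus\textstyle\bigoplus_{q\in d}M_q\big),\qquad
O_d(x)={!}\big(\Omega\oplus\textstyle\bigoplus_{q\notin d}t_q(x)\big).
\]
By Example~\ref{ex:bang}, $B_d$ denotes $\hat d$, while $O_d(x)$ has status $0$ if $|x|\subseteq d$ and status $1$ otherwise.

\begin{proposition}\label{prop:def}
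For each probe $k$ there are a closed term $N_k$ denoting $k$, and a term $T_k(x)$ whose status is $\half$ if $x\le k$ and $1$ otherwise.
\end{proposition}
\begin{proof}
We use induction on the size of $k=(d,b)$. For a stack $\rho=k_1\cdots k_n$, write $xN_\rho$ for $xN_{k_1}\cdots N_{k_n}$. By~\eqref{eq:app}, its status is below $1$ iff $\rho\in F(x)$. Let $T_k(x)$ be the parallel composition of the finitely many terms
\[
W\oplus\Omega,\qquad O_d(x),\qquad (xN_\rho);W\quad(\rho\in b).
\]
The status of a parallel composition is the maximum of the statuses, and $W\oplus\Omega$ has status $\half$. So~\eqref{eq:below} gives the claim for $T_k$.

For the suffixes $\rho$ of stacks in $b$, define, with $x$ fresh,
\[
J_\eps(H,S)=S;H,\qquad J_{l\rho}(H,S)=H;\lambda x.\,J_\rho\big(Hx,\ S\parallel T_l(x)\big).
\]
Suppose that, in some environment, $H$ denotes $\hat e$ and $S$ has status $s\ge\half$. We claim that $J_\rho(H,S)$ denotes $\hat e$ if $s=1$, and $(e,Z(e)\cup\dn\rho)$ if $s=\half$.

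For $\eps$ this is the definition of sequencing, as $\dn\eps=\Pi$. Consider $l\rho$. If $e=\emptyset$, both sides are $\hat\emptyset$. Otherwise $H$ has status $1$, so the term has the denotation of the abstraction. For every $x$, the term $Hx$ denotes $\widehat{e\cdot|x|}$. The term $S\parallel T_l(x)$ has status $\half$ if $s=\half$ and $x\le l$, and status $1$ otherwise. By induction on $\rho$, the abstraction has may part $\Lambda(e\cdot{-})=e$, and its failures are the stacks $l'\pi$ such that
\[
l'\pi\in Z(e),\qquad\text{or}\qquad s=\half,\ \ l'\le l,\ \text{ and }\ \pi\le\rho .
\]
This proves the claim. We may thus take $N_k=B_d\oplus\bigoplus_{\rho\in b}J_\rho(B_d,W\oplus\Omega)$.\qed
\end{proof}

\subsection{Main results}

A \emph{weak barbed bisimulation} is a symmetric relation $\mathcal R$ on closed terms such that, whenever $M\mathrel{\mathcal R}N$: if $M$ is a value then $N$ converges, and if $M\to M'$ then $N\to^*N'$ for some $N'$ with $M'\mathrel{\mathcal R}N'$. Two terms are \emph{weakly barbed congruent} when they are weakly barbed bisimilar in every closing context.

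\begin{theorem}\label{thm:main}
For all terms $M$ and $N$ with the same context and type,
\[
M\lesssim N\quad\text{iff}\quad\sem M\le\sem N\text{ pointwise.}
\]
Fair testing equivalence, weak barbed congruence, and equality of denotations coincide.
\end{theorem}
\begin{proof}
All semantic operations preserve the pointwise order. So $\sem M\le\sem N$ implies $\sem{C[M]}\le\sem{C[N]}$, and $M\lesssim N$ follows from Proposition~\ref{prop:adequacy}.

Conversely, suppose $\sem M(\vec x)\not\le\sem N(\vec x)$. Either some query $q$ lies in the may part of the former only, or some stack $\pi$ is a failure of the latter only. By (i)--(iii), the same holds for suitable approximants $\vec k$ of $\vec x$. Put
\[
C_0=(\lambda x_1\dots x_n.[\,])N_{k_1}\cdots N_{k_n}.
\]
Take $C={!t_q(C_0)}$ in the first case, and $C=C_0N_\pi$ in the second. By Propositions~\ref{prop:adequacy} and~\ref{prop:def}, $C[M]$ passes and $C[N]$ fails.

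For the last claim, we observe that weak barbed bisimilarity is equality of status. Indeed, a bisimulation preserves deadness, hence failure. Conversely, equality of status is a bisimulation: reduction preserves the statuses $0$ and $1$, and a term of status $\half$ has reducts of all three statuses. So equal denotations imply barbed congruence, which implies $\simeq$, which implies equal denotations.\qed
\end{proof}

Let $\lesssim_{\mathrm{fin}}$ be defined like $\lesssim$, using only finite contexts. It contains $\lesssim$, so the model is sound for it.

\begin{theorem}\label{thm:fin}
Let $M$ and $N$ be finite terms.
\begin{enumerate}
\item In the calculus with finite types, $M\lesssim_{\mathrm{fin}}N$ iff $\sem M\le\sem N$, and this is decidable.
\item With any set of types, if $M$ and $N$ are closed and $\st(M\vec L)\le\st(N\vec L)$ for all sequences $\vec L$ of closed finite terms, then $M\lesssim_{\mathrm{fin}}N$.
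\end{enumerate}
\end{theorem}
\begin{proof}
(1) By induction, a finite type has finitely many queries, probes and stacks, which can be listed. So the contexts in the proof of Theorem~\ref{thm:main} are finite. Each $X_A$ is finite too, and denotations are computable.

(2) Taking the terms $M_a$ as arguments gives $|M|\subseteq|N|$, by~\eqref{eq:query}. Now define $\Vdash$ and $\dashv$ by quantifying over finite terms only. The proofs of Lemmas~\ref{lem:real} and~\ref{lem:fund} apply unchanged to finite terms. Thus $N\Vdash\sem N$, and the hypothesis yields $M\Vdash\sem N$. For finite $C$, Lemma~\ref{lem:fund} applied to $C[z]$ gives $C[M]\Vdash\sem{C[N]}$. If $C[N]$ fails, then $\eps\in F(C[N])$, so $C[M]$ fails.\qed
\end{proof}

\section{Adding races}\label{sec:amb}

We now replace $M\parallel N$ with $\amb_{i\in I}M_i$, for $I$ non-empty and countable. Values are $\checkmark$ and abstractions, and evaluation contexts are $E::=[\,]\mid EN\mid E;N$. Reduction is defined inductively, the rule for $\parallel$ being replaced with
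\[
\frac{M_j\text{ is a value}}{\amb_iM_i\to M_j}\qquad\qquad
\frac{M_i\to^*M'_i\text{ for all }i\in I}{\amb_iM_i\to\amb_iM'_i}\,.
\]
For finite $I$, the second rule generates the same relation $\to^*$ as moving one branch at a time. Status, $\lesssim$, $\lesssim_{\mathrm{fin}}$ and barbed congruence are defined as before.

A race can turn a convergence into a failure, so may parts must now be compared by equality. It can also rescue a term that fails before receiving its next argument, so failures must record the stage at which they occur.

\subsection{Exact probes}

The lattices $D_A$ are unchanged. Let $R(d)$ be the set of stacks $\pi$ such that $d\cdot\pi'\neq\emptyset$ for every proper prefix $\pi'$ of $\pi$. We modify Sect.~\ref{sec:model} as follows.
\begin{itemize}
\item $Z(d)=\{\pi\in R(d)\mid d\cdot\pi=\emptyset\}$.
\item In probes $(d,b)$, including approximants, $b$ is a \emph{countable} subset of $R(d)$. Size becomes ordinal rank, and total size becomes the natural sum of ranks.
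\item $\pi\le\rho$ iff the stacks have the same length and $\pi_i\le\rho_i$ for all $i$.
\item Elements satisfy $Z(|x|)\subseteq F(x)\subseteq R(|x|)$.
\item In the orders on probes and elements, and hence in~\eqref{eq:below}, inclusion of may parts becomes equality.
\end{itemize}
Comparable stacks have the same sequence of may parts, so $R(d)$ and $Z(d)$ are down-closed. The proof of Lemma~\ref{lem:order} then shows that we have preorders. Any countably many approximants of $x$ now have a lower bound in $K(x)$.

Status, $\hat d$, fair maps, $\Lambda$ and $\bigoplus$ keep their definitions. With $F_0(x)=F(x)\cap\{\eps\}$, put
\begin{align*}
x\cdot y&=\big(|x|\cdot|y|,\ \{\pi\mid k\pi\in F(x)\text{ for some }k\in K(y)\}\cup F_0(x)\big),\\
x;y&=\big(|y|,\ F(y)\cup F_0(x)\big)\text{ if }|x|\neq\emptyset,\text{ and }(\emptyset,\{\eps\})\text{ otherwise},\\
\amb_ix_i&=\textstyle\big(\bigcup_i|x_i|,\ \bigcup_i(F(x_i)\setminus\{\eps\})\cup\bigcap_iF_0(x_i)\big).
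\end{align*}
Note that $\st(\amb_ix_i)=\max_i\st x_i$, and that~\eqref{eq:app} holds unless $\pi=\eps\in F(x)$.

For $\fix f$, we start from $x_0=\hat d$ as before and put $x_{\alpha+1}=f(x_\alpha)$. At limit ordinals we keep the may part $d$ and take the union of the failure sets. Then $\fix f=x_{\omega_1}$.

\begin{lemma}
These clauses interpret every term by a fair map, and preserve the pointwise order. We have $(\Lambda f)\cdot y=f(y)$ and $f(\fix f)=\fix f$, and Remark~\ref{rem:ext} still holds.
\end{lemma}
\begin{proof}
We first check the bounds $Z\subseteq F\subseteq R$. If $d\neq\emptyset$, then $k\pi\in R(d)$ iff $\pi\in R(d\cdot|k|)$, and likewise for $Z$. Moreover $R(\emptyset)=Z(\emptyset)=\{\eps\}$, and $\eps$ lies in every $R(d)$. This settles application, abstraction and sequencing.

For sums and amb, the upper bound holds because $R$ is monotone. If $\eps\in Z(\bigcup_id_i)$, then all $d_i$ are empty. If $\pi k\in Z(\bigcup_id_i)$, choose $j$ with $d_j\cdot\pi\neq\emptyset$; then $\pi k\in Z(d_j)$. This gives the lower bound.

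Fairness and the $\beta$-law are now proved as in Lemma~\ref{lem:fair}, taking lower bounds of countably many approximants in the case of composition. The same lower bounds give (iii) for a pointwise amb at the stack $\eps$; at other stacks, amb behaves as a sum.

By transfinite induction, the $x_\alpha$ decrease, are monotone in $f$, and are fair in the parameters. An approximant of $x_{\omega_1}$ lists countably many stacks, so it is above some $x_\alpha$ with $\alpha<\omega_1$. The fixed-point equation follows as in Lemma~\ref{lem:fix}. Finally, Remark~\ref{rem:ext} uses~\eqref{eq:app} only when $\eps\notin F(x)$.\qed
\end{proof}

\subsection{Adequacy and definability}

Say that $N$ \emph{dies on} the empty sequence if it fails. For $n>0$, it dies on $L_1\cdots L_n$ if $NL_1\cdots L_{n-1}\to^*V$ for some value $V$ such that $VL_n$ fails. If $N\to^*N'$ and $N'$ dies on $\vec L$, then so does $N$.

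\begin{proposition}\label{prop:adequacy2}
For every closed term $M$ with amb, $\st M=\st\sem M$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:red} holds by induction on the derivation of the step. Its two inclusions are preserved by ${-}\cdot y$, ${-};y$ and amb, and the branch selected by amb is a value, so $\eps$ is not among its failures.

In Lemma~\ref{lem:may}, only amb is new. Any reduction of $M_j\vec L$ to a value first reduces $M_j$ to some value $V_0$, and then $\amb_iM_i\to^*V_0$ as well.

Next, redefine $\Vdash$ with equality of may parts, and let $N\dashv\pi$ mean that $N$ dies on every $\vec L\Vdash\pi$. Lemma~\ref{lem:real}(a) holds when $|N|=d$: the term $N\vec L$ is dead and, if $n>0$, the term $NL_1\cdots L_{n-1}$ converges because $\pi\in R(d)$. Parts (b) and (c) follow as before, now with stacks of equal length.

We check Lemma~\ref{lem:fund}, in its notation. May parts are equal by (ii). Variables, $\checkmark$, abstractions, sums and $\mu$ are treated as before, using transfinite induction for $\mu$. There remain three cases.
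\begin{itemize}
\item $M=PQ$. If $\pi=\eps\in F_P$, then $P'$ fails, hence so does $P'Q'$. Otherwise $P'$ dies on $Q'\vec L$, by induction. For non-empty $\vec L$, this says precisely that $P'Q'$ dies on $\vec L$. For empty $\vec L$, it gives $P'Q'\to^*VQ'$ with $VQ'$ failing.
\item $M=P;Q$. Either $\pi=\eps\in F_P$, and then $P'$ and $M'$ fail; or $P'$ converges and $\pi\in F_Q$, and then $M'\to^*Q'$, which dies on $\vec L$.
\item $M=\amb_iP_i$. If $\pi=\eps$, every $P'_i$ reduces to a dead term. So $M'$ reduces to an amb of dead terms, which is dead. Otherwise some $P'_j$ dies on the non-empty sequence $\vec L$. The witnessing reduction first takes $P'_j$ to a value $V_0$, which also dies on $\vec L$, and $M'\to^*V_0$.
\end{itemize}
We conclude as in Proposition~\ref{prop:adequacy}.\qed
\end{proof}

\begin{proposition}\label{prop:def2}
Proposition~\ref{prop:def} holds for exact probes.
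\end{proposition}
\begin{proof}
The terms $M_q$ and $t_q$ keep their may parts. Put ${!M}=\mu z.\amb(M,z)$. It has the may part of $M$, and if this is non-empty then no iterate fails on $\eps$. So its status is $0$ or $1$, and $O_d$ behaves as before.

To define $\hat d$, take closed terms $c_A:A\to A$ whose denotations satisfy
\[
c_o=\lambda h.\,{!h};\checkmark,\qquad c_{A\to B}=\lambda h.\,{!h};\lambda x.\,c_B(hx).
\]
As $A$ is regular, its sequence of codomains is finite or eventually periodic, so such terms exist, using $\mu$ once. Induction on the length of queries gives $|c_A\cdot x|=|x|$. Induction on the length of stacks then gives $F(c_A\cdot x)=Z(|x|)$. Hence $B_d=c_A(\Omega\oplus\bigoplus_{q\in d}M_q)$ denotes $\hat d$.

We need two further kinds of test, the second defined by induction on rank together with the terms $N_k$:
\begin{gather*}
p_q(x)=\amb\big(t_q(x);\lambda y.\Omega,\ \lambda y.W\big)\,W,\\
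u_\eps(x)=x;W,\qquad u_{\rho l}(x)=\big(\amb(xN_\rho,\ \lambda y.W)\,N_l\big);W .
\end{gather*}
The term $\lambda y.W$ has no failure of length at most one. So each amb above has status $1$, and has the same failures of length one as its first branch. Since $\lambda y.\Omega$ fails on all stacks of length one, $p_q(x)$ has status below $1$ iff $q\in|x|$. By~\eqref{eq:app} for non-empty stacks, $u_\rho(x)$ has status below $1$ iff $\rho\in F(x)$.

For $k=(d,b)$, let $T_k(x)$ be the amb of the countably many terms
\[
W\oplus\Omega,\qquad O_d(x),\qquad p_q(x)\ \ (q\in d),\qquad u_\rho(x)\ \ (\rho\in b).
\]
Its status is $\half$ if $|x|=d$ and $b\subseteq F(x)$, and $1$ otherwise.

Finally, define $J_\rho$ and $N_k$ as before, with binary amb in place of $\parallel$. The same induction shows that $J_\rho(H,S)$ denotes $\hat e$ if $s=1$, and $(e,Z(e)\cup(\dn\rho\cap R(e)))$ if $s=\half$. Since $\dn b\subseteq R(d)$, the term $N_k$ denotes $k$.\qed
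\end{proof}

\subsection{Main results for amb}

\begin{theorem}\label{thm:amb}
For the calculus with amb and the exact model, Theorem~\ref{thm:main} and Theorem~\ref{thm:fin}(1) hold.

Furthermore, with any set of types, let $M$ and $N$ be closed finite terms. Suppose that, for all sequences $\vec L$ of closed finite terms, $M\vec L$ converges iff $N\vec L$ does, and $M$ dies on $\vec L$ whenever $N$ does. Then $M\lesssim_{\mathrm{fin}}N$.
\end{theorem}
\begin{proof}
Soundness follows from monotonicity and Proposition~\ref{prop:adequacy2}. For completeness, suppose $\sem M\not\le\sem N$. As in Theorem~\ref{thm:main}, Proposition~\ref{prop:def2} yields a context $C_0$ such that $x=\sem{C_0[M]}$ is not below $y=\sem{C_0[N]}$. Take
\[
C=\begin{cases}
{!t_q(C_0)}&\text{if there is some }q\in|x|\setminus|y|,\\
p_q(C_0)&\text{if there is some }q\in|y|\setminus|x|,\\
u_\pi(C_0)&\text{if there is some }\pi\in F(y)\setminus F(x).
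\end{cases}
\]
At least one case applies, and in each of them $C[M]$ passes while $C[N]$ fails. The argument for barbed congruence is unchanged.

At finite types, there are again finitely many probes. So these contexts are finite, the iteration defining $\fix$ stops at a finite stage, and denotations are computable.

For the last claim, restrict $\Vdash$ and $\dashv$ to finite terms. The first hypothesis gives $|M|=|N|$. The second then turns $N\Vdash\sem N$ into $M\Vdash\sem N$, and we conclude as in Theorem~\ref{thm:fin}(2).\qed
\end{proof}

\end{document}
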